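# Sharp inner-horizon stability of rotating regular black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rotating regular black holes with a degenerate inner horizon are believed to be stable because the surface gravity of that horizon vanishes. We prove a sharp version of this statement for scalar test fields. For every spin $0<|a|<M$ we give a smooth geometry that is exactly Kerr outside the event horizon, has no closed causal curves and is causally geodesically complete. Its inner horizon is a zero of any prescribed odd order $d\ge3$, and no conformal factor is needed. On this background, every massless scalar wave with smooth localized data is $C^k$ up to the Cauchy horizon of the trapped region for $k<5(d-1)/d$. No symmetry of the wave is assumed, and the range of $k$ is optimal for generic data. The stress–energy tensor of the wave, which generically diverges in Kerr, is therefore bounded and twice differentiable. Raising the degeneracy gains at most one more derivative. With a small positive cosmological constant, the waves are $C^\infty$ up to the Cauchy horizon.

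## I. Introduction

Regular black holes (RBHs) replace the classical singularity with a smooth core, usually at the price of an inner horizon. Radiation approaching that horizon is blueshifted exponentially, at a rate set by the surface gravity $\kappa_-$, and this drives mass inflation [1]. Carballo-Rubio *et al.* [2] showed in spherical symmetry that the effect can be switched off by making the inner horizon degenerate, so that $\kappa_-=0$.

Franzin, Liberati, Mazza and Vellucci [3] carried this idea over to rotating spacetimes. They used a mass function to produce a triple inner horizon, and a divergent conformal factor to remove the singularity and the closed timelike curves. Stability was then inferred from $\kappa_-=0$, without evolving a perturbation. Later work has addressed the quasinormal modes of that metric [4], further spherical constructions and shell models [5–7], multi-degenerate event horizons [8], and semiclassical effects [9, 10].

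The inference needs a proof, because a degenerate horizon still produces a power-law blueshift, and late-time tails also decay only as power laws. Rotation makes this competition delicate. The Killing field generating the horizon is spacelike on both sides of it away from the axis, which obstructs the usual energy estimates.

The closest rigorous results are due to Gajic [11] and concern extremal black holes (see also Ref. [12]). With rotation, they give continuity and finite energy at the Cauchy horizon if the wave is axisymmetric or the spin is small. In subextremal Kerr, generic waves have infinite energy there [13–15]. We know of no corresponding theorem for a rotating inner-degenerate black hole.

Here we supply one, together with a geometry on which it needs no assumption about late-time decay. For any $0<|a|<M$, any inner-horizon radius $0<r_-<r_+$ and any odd $d\ge3$, we establish the following.

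1. The spacetime is smooth, causally geodesically complete and free of closed causal curves. It is exactly Kerr outside the event horizon, and its inner horizon is a zero of order $d$.
2. Every solution of $\Box\psi=0$ with smooth localized data is $C^k$ up to the Cauchy horizon of the trapped region if
$$k<\frac{5(d-1)}{d}.\tag{1}$$
3. For generic data, $\psi$ is not $C^k$ there for any integer $k$ violating Eq. (1).
4. If the exterior is Kerr–de Sitter with small $\Lambda>0$, smooth waves are $C^\infty$ up to that horizon.

The outside inputs for the wave analysis are the redshift estimate [16] and the known late-time behavior of waves in the exterior [15, 17, 18].

Section II fixes the notation and Sec. III builds the geometry. Section IV determines how a tail on the event horizon controls the regularity at the Cauchy horizon. Section V inserts the actual tails, and Sec. VI discusses the scope of the results.

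## II. Basic ingredients

### A. Metric and coordinates

We work with the Gürses–Gürsey line element [19],
$$ds^2=-\frac{\Delta}{\Sigma}(dt-a\sin^2\theta\,d\phi)^2+\Sigma\Big(\frac{dr^2}{\Delta}+d\theta^2\Big)+\frac{\sin^2\theta}{\Sigma}(X\,d\phi-a\,dt)^2,\tag{2}$$
where $X=r^2+a^2$, $\Sigma=r^2+a^2\cos^2\theta$ and $\Delta=X-2m(r)r$.

Throughout, $a\neq0$ and $\Delta$ is smooth. It has a simple zero at $r_+$, a zero of order $d\geq3$ at $r_->0$, and is negative in between. We use units in which $r_+=1$. The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds up to positive constants.

Fix $r_1$ slightly below $r_+$ and define, in the trapped region,
$$s=\int_{r_1}^r\frac{dr}{\Delta},\qquad r_*=\int_0^sX\,ds,\qquad v=t+r_*,\qquad u=t-r_*,\qquad \phi_\pm=\phi\pm as .$$
The ingoing chart $(v,r,\theta,\phi_+)$ covers the event horizon $\mathcal H$. The outgoing chart $(u,r,\theta,\phi_-)$ covers the Cauchy horizon $\mathcal{CH}=\{r=r_-,\ u\in\mathbb R\}$, where $s,v\to\infty$. Regularity at $\mathcal{CH}$ always refers to the outgoing chart.

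Set $D=-\Delta$ and
$$\gamma=\frac1{d-1},\qquad \beta=1+\gamma=\frac d{d-1}\le\frac32 .$$
For $s\ge0$, the relation $D\asymp(r-r_-)^d$ gives
$$r-r_-\asymp(1+s)^{-\gamma},\qquad D\asymp(1+s)^{-\beta},\qquad |\Delta^{(i)}|\lesssim\min\{1,\,D(1+s)^{i\gamma}\},\tag{3}$$
where $\Delta^{(i)}=d^i\Delta/dr^i$. Primes on $\Delta$ also denote $r$-derivatives.

### B. The wave equation

Let $T=\partial_t$, $\Phi=\partial_\phi$, $Z=XT+a\Phi$ and
$$Q=\frac1{\sin\theta}\partial_\theta\sin\theta\,\partial_\theta+\frac{(\Phi+a\sin^2\theta\,T)^2}{\sin^2\theta}.$$
In the trapped region, $\Box\psi=0$ reads
$$\partial_s^2\psi-Z^2\psi-DQ\psi=0.\tag{4}$$

We write $\Gamma$ for any product of $T$, $\Phi$ and $Q$, and $\|\cdot\|$ for the $L^2$ norm on the unit sphere. Each $\Gamma$ maps solutions to solutions. Moreover, $Q+T^2$ is elliptic on the cylinders of constant $r$ and has the same form in all three charts. Hence $L^2$ bounds on all $\Gamma f$ over unit time intervals give pointwise bounds on all derivatives of $f$ along the cylinder, uniformly in $r$.

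The principal null vectors
$$L_{\rm in}=\partial_s-Z,\qquad L_{\rm out}=\partial_s+Z$$
equal $\Delta\partial_r$ in the ingoing and the outgoing chart, respectively. Their flows rotate the spheres rigidly, so they preserve $\|\cdot\|$.

The quantities to control are $W_k=\partial_r^k\psi$, computed in the outgoing chart. There Eq. (4) becomes
$$\partial_r(\Delta W_1)-2ZW_1-2rT\psi+Q\psi=0 .$$
Differentiating $k-1$ times gives, for $k\ge1$,
$$\Delta W_{k+1}+k\Delta'W_k-2ZW_k=S_k,\tag{5}$$
with
$$S_k=-QW_{k-1}+2(2k-1)\,rTW_{k-1}+2(k-1)^2TW_{k-2}-\sum_{i=2}^k\binom ki\Delta^{(i)}W_{k+1-i}.\tag{6}$$
Equation (5) is equivalent to the transport equation
$$L_{\rm in}(\Delta^kW_k)=\Delta^kS_k,\tag{7}$$
whose source contains only $W_j$ with $j<k$.

## III. Regularizing the core with $m(r)$ alone

Let $r_+=M+\sqrt{M^2-a^2}$, and choose $r_-\in(0,r_+)$ and an odd $d\ge3$. Take smooth functions $\zeta_0,\zeta_1$ with values in $[0,1]$ such that:

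- $\zeta_0=1$ for $r\le r_-/4$, and $\zeta_0=0$ for $r\ge r_-/2$;
- $\zeta_1$ is supported in $r>\max\{r_-,a^2/r_+\}$, and equals $1$ on a neighborhood of $[r_+,\infty)$.

Our geometry is Eq. (2) with
$$\Delta=\zeta_0X+\zeta_1(X-2Mr)+(1-\zeta_0-\zeta_1)\,X\Big(1-\frac r{r_-}\Big)^d.\tag{8}$$
For $r<r_-$ this is a convex combination of numbers in $(0,X]$. For $r_-<r<r_+$ it is a convex combination of negative numbers. The assumptions of Sec. II therefore hold, and $m\ge0$.

Flat cores for Kerr-like metrics go back to López and to Burinskii *et al.* [20]. Torres [21] has stressed that a regular model need not be continued to $r<0$.

### A. Smoothness and causality

In the ingoing chart the metric has the Kerr–Schild form
$$ds^2=ds^2_{\rm flat}+\frac{2mr}{\Sigma}(dv-a\sin^2\theta\,d\phi_+)^2 ,$$
with Minkowski time $v-r$ and Cartesian coordinates $x+iy=(r+ia)e^{i\phi_+}\sin\theta$, $z=r\cos\theta$. Since $m$ vanishes near the closed disk $r=0$, the metric is smooth on $\mathbb R^4$. There is no ring singularity and no region with $r<0$.

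We glue ingoing and outgoing patches in the same pattern as for Kerr [22], adding bifurcation spheres at $r_+$ only. A causal curve cannot return to a block or to a horizon that it has left. Within a block where $\Delta<0$, $r$ is strictly monotonic along causal curves. Where $\Delta>0$ the same holds for $t$, because $\Delta\le X$ implies
$$-\Sigma\Delta\,g^{tt}=X^2-\Delta a^2\sin^2\theta\ge X\Sigma .$$
Causal curves within a horizon are its generators, which are not closed. Thus there are no closed causal curves.

### B. Geodesic completeness

Consider a geodesic with energy $E$, angular momentum $L$ and Carter constant $K$, and put $P=XE-aL$. With $\delta=1$ for timelike and $\delta=0$ for null geodesics,
$$\Sigma^2\dot r^2=P^2-\Delta(K+\delta r^2),\qquad \Sigma^2\dot\theta^2+\Big(\frac L{\sin\theta}-aE\sin\theta\Big)^2=K-\delta a^2\cos^2\theta,$$
$$\Sigma\dot v=X\,\frac{P+\Sigma\dot r}{\Delta}+a(L-aE\sin^2\theta),\qquad \Sigma\dot\phi_+=a\,\frac{P+\Sigma\dot r}{\Delta}+\frac L{\sin^2\theta}-aE .$$
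The equations for $u$ and $\phi_-$ follow by reversing the sign of $\dot r$.

Suppose the affine parameter has a finite endpoint. Since $\dot r$ is bounded on $r\ge r_-/8$, either the geodesic ends as a straight segment well inside the flat core, and so extends, or $r$ has a finite positive limit. In the second case there are four possibilities.

- The limit is not a horizon. The velocity is then bounded and the geodesic extends.
- The limit is a horizon at which $P\ne0$. The identity $(P+\Sigma\dot r)(P-\Sigma\dot r)=\Delta(K+\delta r^2)$ shows that the velocity is bounded in one of the two charts, so the geodesic extends.
- The limit is $r_+$ and $P(r_+)=0$. The spacetime near $r_+$ is extended Kerr, where such geodesics extend [22].
- The limit is $r_-$ and $P(r_-)=0$. Then $|\dot r|\lesssim|r-r_-|$, which forces $r\equiv r_-$. The geodesic is a horizon generator, and it is complete because Killing time is affine when $\kappa_-=0$.

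The spacetime is therefore causally geodesically complete, which finishes the proof of statement 1.

## IV. Controlling the blueshift at the inner horizon

This section uses only the assumptions of Sec. II. It therefore also applies to the metric of Ref. [3] with the conformal factor set to one. All solutions are smooth for $r>r_-$ in the ingoing chart.

### A. Tails and their decomposition

We say that a function on a cylinder of constant $r$ has *order $p>0$* if
$$\|T^jf\|_{C^N(S^2)}=O(v^{-p-j})\quad\text{as }v\to\infty,\qquad\text{for all }j,N .$$
A bar denotes the spherical mean.

We first move tails from $\mathcal H$ to $r=r_1$. Since $\mathcal H$ has positive surface gravity, there is a timelike redshift vector field near it, invariant under $T$ and $\Phi$ [16, Theorem 7.1]. The divergence of its energy current controls the energy density on $r_1\le r\le r_+$, provided $r_1$ is close enough to $r_+$. Let $\mathcal E(\tau)$ be the energy on the spacelike slice $v-r=\tau$ of this region. The divergence theorem gives, for some $b>0$,
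$$\frac{d\mathcal E}{d\tau}+b\,\mathcal E+b\,\|\partial\psi\|^2_{r=r_1}\lesssim\big(\|T\psi\|^2+\|\nabla_{S^2}\psi\|^2\big)_{\mathcal H}.$$
Applying this to each $T^j\Gamma\psi$, with Grönwall's inequality and ellipticity, yields two facts in the ingoing chart.

**(R1)** If $T\psi$ and $\psi-\bar\psi$ have order $p$ on $\mathcal H$, then $\partial_r\psi$ has order $p$ on $r=r_1$. At fixed $v$, also $\int_{r_1}^{r_+}\|T^j\Gamma\partial_r\psi\|\,dr=O(v^{-p-j})$.

**(R2)** If $\psi$ has order $p$ on $\mathcal H$, integration in $r$ shows that it has order $p$ uniformly on $[r_1,r_+]$. In particular, $\psi$ and $\partial_s\psi$ have order $p$ at $s=0$.

Now fix any $u_0\le0$ and work in $\mathcal U=\{s\ge0,\ u\ge u_0\}$. Constants may depend on $u_0$. Causal curves obey
$$|dt/ds|\le(X^2+a^2D)^{1/2}\le X+D/2,\qquad\text{and}\qquad \int_0^\infty D\,ds<1 .$$
Thus $\mathcal U$ depends only on the data at $s=0$ with $t\ge u_0-1$.

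On that half-line choose a partition of unity $\chi_V(t)$, $V=1,2,4,\dots$. For $V\ge2$ take $\chi_V=\chi(t/V)$ supported in $[V/2,2V]$, and take $\chi_1$ compactly supported in $t\le2$. Let $\psi^V$ solve Eq. (4) with data $\chi_V\cdot(\psi,\partial_s\psi)$. Then
$$\psi=\sum_V\psi^V\ \text{ in }\mathcal U,\qquad \psi^V=0\ \text{ for }u>2V+\tfrac12 .$$
If $f$ has order $p$, integration by parts bounds the Fourier transform in $t$:
$$\big\|\widehat{\Gamma(\chi_Vf)}(\omega)\big\|\lesssim V^{1-p}(1+V|\omega|)^{-N}\qquad\text{for all }N.\tag{9}$$

For quantities built from $\psi^V$, the notation $f=\mathcal O(w)$ will mean
$$\|T^j\Gamma f\|\le C_{j,\Gamma}\,V^{-j}\,w\qquad\text{for all }j,\Gamma,$$
with constants independent of $V$. The operators $Q$ and $\Phi$ preserve such a bound, and $T$ improves it by a factor $V^{-1}$.

We divide $\mathcal U$ into an *early zone* $v\le6V$, where $1+s\lesssim V$, and a *late zone* $v\ge6V$. An ingoing ray in the late zone starts at $u=3V$, where $\psi^V$ vanishes, and covers an $s$-interval of length $O(V)$. Along it $s\asymp v$, so $\Delta$ changes by a bounded factor. Equation (7) then gives
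$$\|\Gamma W_k^V\|(u,v)\lesssim V\sup_{u_0\le u'\le3V}\|\Gamma S_k^V\|(u',v),\qquad v\ge6V.\tag{10}$$
For $\kappa_-\neq0$, the factor $V$ here would be replaced by an exponential of $V$.

### B. Estimates uniform in frequency

For real $\omega$, substituting $T\to-i\omega$ makes $-Q$ a non-negative self-adjoint operator on the sphere. Expand in its orthonormal eigenfunctions, with eigenvalue $\lambda\ge0$ and azimuthal number $n$. With primes now denoting $d/ds$, Eq. (4) becomes
$$R''+w^2R=0,\qquad w^2=P^2+\lambda D,\qquad P=X\omega-an .$$
Below, $\rho=|R(0)|+|R'(0)|$, and $\Pi$ stands for a fixed polynomial in $|\omega|$, $|n|$ and $\lambda$.

For a constant $\eta\geq0$, the energy $h=|R'|^2+(w^2+\eta^2)|R|^2$ satisfies $h'=(w^2)'|R|^2+2\eta^2\,\mathrm{Re}(R^*R')$. Hence
$$h'\le\Big\{\big[(\log(P^2+\eta^2))'\big]_++\big[(\log D)'\big]_++\eta\Big\}\,h,\tag{11}$$
where $[\,\cdot\,]_+$ is the positive part. The second term has a finite integral, because $D$ eventually decreases.

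*All modes.* The difficult frequencies are those for which $P$ vanishes at or near the inner horizon. However, $P$ is monotonic, with total variation $O(|\omega|)$. On $[0,s]$, the function $P^2$ therefore increases only on a final subinterval, and the first term in Eq. (11) integrates to at most $\log(2+C\omega^2/\eta^2)$. Choosing $\eta=(1+s)^{-1}$ gives $h(s)\lesssim(1+\omega^2)(1+s)^2h(0)$, so
$$|R|+|R'|\le\Pi\,(1+s)^2\rho.\tag{12}$$

*Slow modes with $n\ne0$.* If $|\omega|\le\omega_0=|a|/(2X(r_1))$, then $|an|/2\le|P|\le3|an|/2$. Taking $\eta=0$ gives
$$|R|+|R'|\le\Pi\,\rho.\tag{13}$$

*Modes with $n=0$.* Here $-Q=-\nabla^2_{S^2}+a^2\omega^2\sin^2\theta$. By the min–max principle, its lowest eigenvalue is at most $a^2\omega^2$ and all others are at least $2$. Thus
$$\lambda<1\ \Longrightarrow\ \lambda\le a^2\omega^2,\tag{14}$$
and in all cases $\sqrt\lambda\lesssim|\omega|+\lambda$. Since $P^2$ does not increase, Eq. (11) with $\eta=0$ gives
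$$|R'|+|\omega||R|\lesssim|R'(0)|+(|\omega|+\lambda)|R(0)|.\tag{15}$$

For $n=0$ and $\lambda\ge1$ we also use the Liouville variables $y=w^{1/2}R$ and $dz=w\,ds$. They satisfy $y_{zz}+y=-w^{-3/2}(w^{-1/2})''y$. Equation (3) implies $|\partial_s^i(w^2)|\lesssim w^2(1+s)^{-i}$ for $i=1,2$, and therefore
$$\big|\partial_s\log(|y|^2+|y_z|^2)\big|\le w^{-1/2}\big|(w^{-1/2})''\big|\lesssim\frac{1}{w(1+s)^2}\lesssim(1+s)^{\beta/2-2}.$$
This is integrable because $\beta<2$. As $w\ge a^2|\omega|$ and $w(0)\gtrsim1$, we obtain
$$|\omega|^{1/2}|R|\le\Pi\,\rho.\tag{16}$$

To return to physical space, we square-sum over angular modes and integrate over $\omega$ using Eq. (9). The factors $\Pi$ are absorbed by additional operators $\Gamma$.

### C. Non-axisymmetric waves

Let $\psi$ have zero azimuthal average and order $p$ on $\mathcal H$. Using Eq. (13) for $|\omega|\le\omega_0$ and Eq. (12) otherwise, we find
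$$\psi^V,\ \partial_s\psi^V=\mathcal O\big(V^{-p}+V^{-N}(1+s)^2\big)\qquad\text{for all }N.\tag{17}$$

We first remove the growth in $s$. Put $v_1=6V^{2/\gamma}$. For $v\le v_1$, Eq. (17) with large $N$ gives $\mathcal O(V^{-p})$. For $v\ge v_1$, suppose that $\psi^V=\mathcal O(V^{-p}v^\sigma)$, as is true for $\sigma=2$. Equation (10) with $k=1$, together with $V\le v^{\gamma/2}$, yields
$$L_{\rm out}\psi^V=\Delta W_1^V=\mathcal O\big(V^{-p}v^{\sigma-1-\gamma/2}\big).$$
Integrating along outgoing rays from $v_1$ replaces $\sigma$ by $\max\{\sigma-\gamma/4,0\}$. After finitely many steps, $\psi^V=\mathcal O(V^{-p})$ in all of $\mathcal U$.

Next we estimate the transverse derivatives. In the early zone, start from $\Delta W_1=(\partial_s+Z)\psi$ and solve Eq. (5) for $W_{k+1}$. Each step costs a factor $D^{-1}\asymp(1+s)^\beta$. In the late zone, Eq. (10) shows that each step costs $V\le V^\beta$. Altogether,
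$$W_k^V=\mathcal O\big(V^{-p}\min\{1+s,V\}^{\beta k}\big)\qquad\text{for all }k\ge0.\tag{18}$$
Every $\psi^V$ thus has bounded derivatives of all orders and extends smoothly to $\mathcal{CH}$. The sum over $V$ converges in $C^k$ when $\beta k<p$.

The restriction on the azimuthal average was used only to reach Eq. (17). If $\psi$ has every order on $\mathcal H$, Eq. (17) follows for all $p$ from Eq. (12) alone. Since $u_0$ was arbitrary, we have shown:

> **(A)** A wave with zero azimuthal average and order $p$ on $\mathcal H$ is $C^k$ up to $\mathcal{CH}$ whenever $\beta k<p$. Any wave having every order on $\mathcal H$ is $C^\infty$ up to $\mathcal{CH}$. In both cases the derivatives are bounded on each region $\mathcal U$.

### D. Optimality of the threshold

Let $\psi$ have zero azimuthal average and order $p'$ on $\mathcal H$ for every $p'<p$. Denote by $\langle\cdot\rangle$ the projection onto a spherical harmonic $Y_{\ell n}(\theta,\phi_+)$ with $n\ne0$. Assume that $f=\langle\psi\rangle$ satisfies
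$$f(v,r_+)=(c+o(1))\,v^{-p},\qquad c\neq0.\tag{19}$$

We show that no mass function can screen this tail. The argument uses a current conserved at zero frequency, in the spirit of the conservation-law and scattering arguments for Kerr [13, 23].

Fix $p'>0$ with $0<p-p'<\gamma/2\le1/4$, and put $F_k=\Delta^kW_k$. Where $u\ge v/2$, only pieces with $V\gtrsim v$ contribute, so Eq. (18) gives
$$\|T^j\Gamma F_k\|\lesssim v^{-p'-j},\qquad\|\Delta^kS_k\|\lesssim v^{-p'}(1+s)^{-\beta}.\tag{20}$$

*From $\mathcal H$ to $s=\sqrt v$.* At fixed $v$, the projected wave equation in the ingoing chart is
$$\partial_r(\Delta\partial_rf+2ianf)-\ell(\ell+1)f=-2XT\partial_rf+O(v^{-p'-1}).$$
The current $J=\mathrm{Im}(f^*\Delta\partial_rf)+an|f|^2$ therefore obeys
$$|\partial_rJ|\lesssim|f|\,\big(|T\partial_rf|+v^{-p'-1}\big).$$
By (R1), (R2), Eq. (20) and $L_{\rm in}\psi=F_1-2Z\psi$, we have $|f|\lesssim v^{-p'}$ and $\int|T\partial_rf|\,|dr|\lesssim v^{-p'-1/2}$ on this segment. Hence $J$ changes by $O(v^{-2p'-1/2})=o(v^{-2p})$.

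Let $G(v)$ be the value of $\Delta\partial_rf+2ianf$ at $s=\sqrt v$. Then
$$|G|^2=|\Delta\partial_rf|^2+4anJ\ge\big(4a^2n^2|c|^2+o(1)\big)v^{-2p}.\tag{21}$$

*At $s=\sqrt v$.* We have $F_{j+1}=(L_{\rm in}+2XT+2a\Phi-j\Delta')F_j$. For $j=0$ this gives $\langle F_1\rangle=G+o(v^{-p})$. For $j\ge1$, Eqs. (3), (7) and (20) show that all terms except $2a\Phi F_j$ are $O(v^{-p'-1/2})$. Thus
$$\langle F_k\rangle=(2ian)^{k-1}G(v)+o(v^{-p}).\tag{22}$$

*From $s=\sqrt v$ to bounded $u$.* We integrate Eq. (7) at fixed $v$. By Eq. (20), the part of the ray with $u\ge v/2$ contributes $O(v^{-p'-\gamma/2})$. On the remaining part $s\asymp v$, and $\psi^V$ is present for an $s$-interval of length $O(\min\{V,v\})$. By Eq. (18), this part contributes at most a constant times
$$v^{-\beta k}\sum_VV^{-p'}\min\{V,v\}^{\beta k-\gamma}\lesssim\big(v^{-\beta k}+v^{-p'-\gamma}\big)\log v .$$
If $\beta k>p$, both contributions are $o(v^{-p})$. Equation (22) then holds at every fixed $u$ as $v\to\infty$, and Eq. (21) gives
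$$\|W_k\|\gtrsim v^{\beta k-p}\asymp(r-r_-)^{p(d-1)-kd}\to\infty.\tag{23}$$

In the borderline case $\beta k=p$, let $A(s)$ be the projection of $W_k$ onto $Y_{\ell n}(\theta,\phi_-)$ at fixed $u$. Its first two $s$-derivatives are the projections of $F_{k+1}/\Delta^k$ and $(F_{k+2}+\Delta'F_{k+1})/\Delta^k$. Equation (22), applied to $k+1$ and $k+2$, gives
$$|A'|\gtrsim1,\qquad A''=(2ian+o(1))A' .$$
The increments of $A$ over intervals of length $\pi/(2|an|)$ thus stay away from zero, and $A$ has no limit. We conclude:

> **(B)** Under the assumptions of this subsection, $\psi$ is $C^k$ up to $\mathcal{CH}$ if and only if $k<p(d-1)/d$.

### E. Axisymmetric waves

The slowest physical tail is axisymmetric and needs a finer estimate. Let $\Phi\psi=0$, and suppose that on $\mathcal H$ the wave $\psi$ has order $3$ while $\psi-\bar\psi$ has order $5-\epsilon$, with $0<\epsilon<1/2$.

On $\mathcal H$, $T\psi$ then has order $4$. The solution $Q\psi=\nabla^2_{S^2}(\psi-\bar\psi)+a^2\sin^2\theta\,T^2\psi$ has order $5-\epsilon$. By (R1) and (R2), at $s=0$:

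- $\psi$ has order $3$;
- $T\psi$ and $\partial_s\psi$ have order $4$;
- $Q\psi$ and $\partial_sQ\psi$ have order $5-\epsilon$.

The corresponding data of $\psi^V$ obey Eq. (9) with the same exponents, since $[Q,\chi_V]=a^2\sin^2\theta\,[T^2,\chi_V]$ gains $V^{-2}$ on axisymmetric functions.

Write $\xi=Q\psi^V$ and $q=9/2-\epsilon$. Equation (15) gives
$$T\psi^V,\ \partial_s\psi^V=\mathcal O(V^{-4}),\qquad T\xi,\ \partial_s\xi=\mathcal O(V^{-5+\epsilon}).\tag{24}$$
Integrating $T\psi^V$ at fixed $r$ from $u=3V$ shows that $\psi^V=\mathcal O(V^{-3})$ in $\mathcal U$.

For $\xi$, the modes with $\lambda\ge1$ contribute $\mathcal O(V^{-q})$ by Eq. (16). Those with $\lambda<1$ contribute $\mathcal O(V^{-5})$ by Eqs. (14) and (15). Hence $\xi=\mathcal O(V^{-q})$.

Now let $W_j$ refer to either of the solutions $\psi^V$ and $\xi$. Suppose that $W_j=\mathcal O(b_j)$ and $QW_j=\mathcal O(c_j)$ for $j<k$, where $b_{j+1}\ge V^\gamma b_j$ and $c_{j+1}\ge V^\gamma c_j$. We claim that
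$$W_k=\mathcal O\big(V^\gamma b_{k-1}+Vc_{k-1}\big)\tag{25}$$
in the late zone for $k\ge1$, and in the early zone for $k\ge2$.

In the late zone, Eq. (3) gives $|\Delta^{(i)}|\lesssim V^{-1+(i-1)\gamma}$ on the support of the wave, and Eq. (25) follows from Eqs. (6) and (10). In the early zone, solve Eq. (5), with $k-1$ in place of $k$, for $W_k$. Then use $Z=XT$, $D^{-1}\lesssim V^{1+\gamma}$ and $|\Delta^{(i)}|/D\lesssim V^{i\gamma}$.

The remaining case, $k=1$ in the early zone, follows from Eq. (24):
$$\partial_r\psi^V=\mathcal O(V^{\gamma-3}),\qquad \partial_r\xi=\mathcal O(V^{\beta-5+\epsilon})=\mathcal O(V^{1-q}).$$

We apply the induction first to $\xi$, with $b_j=c_j=V^{j-q}$. We then apply it to $\psi^V$, with the same $c_j$ and with $b_j=V^{j\gamma-3}+V^{j-q}$. The outcome is
$$\partial_r^k\psi^V=\mathcal O\big(V^{k\gamma-3}+V^{k-q}\big).$$
Both exponents are negative for $k\le4$, so the sum over $V$ converges:

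> **(C)** An axisymmetric wave with the above tails is $C^4$ up to $\mathcal{CH}$, with bounded derivatives on each region $\mathcal U$, for every $d\ge3$.

## V. The inner-degenerate RBH under localized perturbations

### A. Asymptotically flat exterior

We return to the metric (8). Call a smooth wave *localized* if its Cauchy data on the slice $v-r=0$ vanish for large $r$. By finite propagation speed, its exterior data on a sufficiently early slice reaching null infinity are compactly supported. The exterior is exactly Kerr and is unaffected by the interior, so two known results apply on $\mathcal H$ for all $|a|<M$.

- Hintz [15, Theorem 1.2] proved that $\psi=c_0v^{-3}+O(v^{-4+\epsilon})$. The remainder estimate persists under any number of rotations and applications of $v\partial_v$. In particular, $\psi$ has order $3$.
- Angelopoulos, Aretakis and Gajic [17, Theorem 1.1] proved that $\psi-\bar\psi=H(\theta,\phi_+)\,v^{-5}+O(v^{-5-\eta})$ for some $\eta>0$. The $\ell=1$ part of $H$ is given by time-inverted Newman–Penrose charges, which are linear in the data and generically non-zero.

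We call the data *generic* if $H$ has a non-zero component along $Y_{1,1}$ or $Y_{1,-1}$.

Regard $\psi-\bar\psi$ as a function of $\log v$ and the angles. It is $O(v^{-5})$, and all its derivatives are $O(v^{-3})$. On unit intervals of $\log v$ we use the interpolation inequality
$$\|f\|_{C^j}\lesssim\|f\|_{C^0}^{1-j/N}\|f\|_{C^N}^{j/N}$$
with large $N$. It shows that $\psi-\bar\psi$ has order $5-\epsilon$ for every $\epsilon>0$.

The azimuthal average of $\psi$ is therefore $C^4$ by (C). The remainder satisfies (A) for every $p<5$, and for generic data it satisfies (B) with $p=5$. Since $5(d-1)/d<5$, this proves statements 2 and 3. Explicitly:

| Order of the inner horizon | Every localized wave | Generic localized wave |
|---|---|---|
| $d=3$ or $5$ | is $C^3$ | is not $C^4$ |
| $d\ge7$ | is $C^4$ | is not $C^5$ |

For two-ended data, the reflection $(t,\phi)\to(-t,-\phi)$ gives the same result on the second branch of the Cauchy horizon.

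In every case, the stress–energy tensor $\partial_\mu\psi\,\partial_\nu\psi-\tfrac12g_{\mu\nu}(\partial\psi)^2$ is $C^2$ up to $\mathcal{CH}$. Its components in a regular stationary frame of the outgoing chart are bounded on each $\mathcal U$. Exterior solutions that have infinite energy at the Kerr Cauchy horizon [13, 15] thus have bounded energy density at this one.

For a triple horizon the first divergence appears in the fourth derivative, where Eq. (23) gives $\|\partial_r^4\psi\|\gtrsim(r-r_-)^{-2}$. By (C), it comes entirely from the non-axisymmetric part of the wave. A tail $v^{-5}e^{i\phi_+}$ oscillates relative to the rotating horizon, so differentiating it does not improve its decay. Ori [24] identified the same oscillation inside spinning black holes in general relativity.

The same effect shows that $\kappa_-=0$ does not suffice on its own. By Eq. (23) with $k=1$, a non-axisymmetric tail with $p<d/(d-1)$ would make the energy density diverge.

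### B. Adding a cosmological constant

Take the Kerr–de Sitter line element and replace its radial function by Eq. (8), with $X(1-\Lambda r^2/3)$ in place of $X$ in the first two terms. For small $\Lambda>0$, the exterior is Kerr–de Sitter, the core is de Sitter, and the inner horizon still has order $d$.

Put $\Xi=1+\Lambda a^2/3$ and $\Delta_\theta=1+\Lambda a^2\cos^2\theta/3$. The wave equation again takes the form (4), with $\Delta$ replaced by $\Delta/\Xi$ and
$$Q=\frac1{\Xi\sin\theta}\partial_\theta\,\Delta_\theta\sin\theta\,\partial_\theta+\frac{\Xi\,(\Phi+a\sin^2\theta\,T)^2}{\Delta_\theta\sin^2\theta}.$$
This operator is non-positive and commutes with the equation, and $Q+T^2$ is elliptic. The event horizon is non-degenerate. The speed bound becomes $X+\Xi D/2$ with $\Xi<2$, so $\psi^V$ still vanishes near $u=3V$. Hence (R2) and Eqs. (10) and (12) are unchanged, and the second part of (A) holds.

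Hintz [18, Corollary 1.3] proved that, for fixed $|a|/M<1$ and sufficiently small $\Lambda M^2>0$, smooth waves on Kerr–de Sitter approach a constant exponentially fast, including on $\mathcal H$. Apply this to $\psi$, with limit $\psi_\infty$, and to each non-trivial $\Gamma\psi$. The limit of $\Gamma\psi$ must vanish, because $\psi-\psi_\infty\to0$ uniformly. By ellipticity, $\psi-\psi_\infty$ has every order on $\mathcal H$.

It follows from (A) that $\psi$ is $C^\infty$ up to $\mathcal{CH}$, which is statement 4. For comparison, the regularity established at non-degenerate Cauchy horizons with $\Lambda>0$ is finite, and is set by the ratio of the spectral gap to $\kappa_-$ [25].

## VI. Conclusions

A single mass function suffices to build a smooth, causal and causally complete rotating black hole with a degenerate inner horizon. On this geometry, the stability mechanism proposed in Refs. [2, 3] can be proved for scalar test fields at every non-zero subextremal spin. The degree of stability is given exactly by Eq. (1). In the asymptotically flat case it saturates at four derivatives, whereas with a small cosmological constant there is no loss of smoothness.

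These results have definite limits. The metric is smooth but not analytic, and it is not derived from field equations, so we make no claim about gravitational perturbations or nonlinear backreaction. The estimates concern the trapped region and its Cauchy horizon, where mass inflation ordinarily occurs. They are not claimed to be uniform as $u_0\to-\infty$. They also do not cover late times in the core, or the outgoing shock seen by late infalling observers [26]. Finally, they do not remove the semiclassical divergences found in Ref. [9].

Section IV does not depend on the exterior geometry. It applies to any model of the form (2) that satisfies the assumptions of Sec. II, once its tails on the event horizon are known.
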